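\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bergman kernels for ramified quotients]{Bergman kernels and projections for ramified quotients of strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$ be a smoothly bounded strongly pseudoconvex domain and let $F\colon D\to\Omega$ be a ramified covering with finite covering group $G$. We bound the Bergman kernel of $\Omega$ by a product over the mirrors of $G$. When $D$ is the unit ball, $G$ is a unitary reflection group and $F$ is given by its basic invariants, the bound is
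\begin{align*}
|K_\Omega(Fz,Fw)|\le C\,\frac{|K_{\BB}(z,w)|}{\prod_{\sigma}|1-\langle\sigma z,w\rangle|}.
\end{align*}
Here $\sigma$ runs over the reflections of $G$, and $z$ is the point of its orbit closest to $w$. On the diagonal the estimate is two-sided.

We deduce a necessary and sufficient condition for the Bergman projection of $\Omega$ to be bounded on $L^p$, with or without a weight.

As an application, the Bergman projection of the quotient of $D$ by any finite unitary reflection group is bounded on $L^p$ for all $1<p<\infty$ and is of weak type $(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

The Bergman projection of a smoothly bounded strongly pseudoconvex domain is bounded on $L^p$ for all $1<p<\infty$, by a theorem of Phong and Stein \cite{PS}. On domains with singular boundary the range of $p$ can be much smaller. Proper holomorphic images of model domains are a main source of such examples. For the symmetrized polydisc, the quotient of the polydisc by the symmetric group, the range is $2n/(n+1)<p<2n/(n-1)$, see \cite{HW} and the earlier paper \cite{CKY}. Restricted ranges also occur for monomial quotients \cite{BCEM}. Dall'Ara and Monguzzi \cite{DM} raised the problem of finding the range for domains covered by a strongly pseudoconvex domain. The basic case is that of Rudin's quotients of the ball by finite unitary reflection groups \cite{R}.

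In this paper we solve this problem for all normal coverings, in every dimension $n\ge2$. The covering group may act nonlinearly, and no boundary regularity of the covering map is assumed. The answer is a condition of B\'ekoll\'e--Bonami type on the Jacobian of the map (Theorem \ref{main weights}). For quotients by unitary reflection groups the condition holds for every $p$ (Theorem \ref{main all p}). Both results come from a kernel estimate, which for the ball has the form
\begin{align*}
|K_\Omega(Fz,Fw)|\le C\,\frac{|K_{\BB}(z,w)|}{\prod_{\sigma}|1-\langle\sigma z,w\rangle|}.
\end{align*}

The closest earlier work that we know is \cite{DM}. There the full range $1<p<\infty$ is obtained for an infinite family of reflection groups acting on the ball of $\C^2$. When the group is trivial, conditions like ours go back to B\'ekoll\'e and Bonami \cite{BeBo,Be}, see also \cite{LS,HWW}. For a general group the obstacle is that $K_\Omega$ is an alternating sum divided by Jacobians that vanish on the mirrors. The cancellation in this sum has to be estimated uniformly near all intersections of mirrors with the boundary.

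Our method comes from the work of Graczyk, Luks and Sawyer \cite{GLS} on the Poisson and Newton kernels of radial Dunkl Laplacians. They estimate an alternating sum over a Weyl group, divided by the product of the roots, by the classical kernel times one factor for each root. (For related estimates of exponential alternating sums see \cite{LZ}.) We take three things from \cite{GLS}. A skew function can be divided by the product of the roots at the cost of derivatives. A scale can be chosen at which every wall is either very close or very far. At that scale the sum over the corresponding parabolic subgroup is the main term, and the remainder, being skew itself, stays small after the division. Here these steps are carried out for complex reflections of any order, in a nonisotropic geometry, and for a kernel that has no sign and no explicit formula. We compute the main term at a fixed point of the subgroup, which replaces the induction on the rank in \cite{GLS}.

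Section \ref{sec:prelim} contains the notation, the results we quote and the main theorems. In Section \ref{sec:mirrors} we describe the mirrors near the boundary and prove the division lemma. The upper and lower kernel estimates are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:proj} treats the Bergman projection and Section \ref{sec:appl} the application to reflection groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic facts on coverings and reflection groups}

Let $n\ge2$ and let $D\subset\C^n$ be a bounded strongly pseudoconvex domain with $C^\infty$ boundary. Let $G$ be a finite group of biholomorphic maps of $D$. We fix a \emph{normal covering} $F\colon D\to\Omega$, that is, a proper holomorphic map onto a domain $\Omega\subset\C^n$ whose fibres are the $G$-orbits. We write $JF$ and $Jg$ for complex Jacobians.

\begin{remark}\label{rem:normal}
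If $D$ is simply connected, every proper holomorphic map of $D$ onto a domain of $\C^n$ is a normal covering for some $G$, see \cite{R} for the ball and \cite{BB} in general. Our theorems then apply to all proper holomorphic images of $D$. This fact is not used in the proofs.
\end{remark}

By Fefferman's theorem \cite{F}, the elements of $G$ extend to diffeomorphisms of $\overline D$. Averaging over $G$ gives an invariant strictly plurisubharmonic defining function $r$. Put $\delta=-r$ and $\partial r(w)x=\sum_j r_j(w)x_j$, where $r_j=\partial r/\partial z_j$. For $z,w\in\overline D$ let
\begin{align*}
d(z,w)&=|z-w|^2+|\partial r(w)(z-w)|,\\
\rho(z,w)&=\delta(z)+\delta(w)+d(z,w),\qquad \rho_G(z,w)=\min_{g\in G}\rho(gz,w).
\end{align*}
The letters $c,C$ denote positive constants depending on $D$, $G$ and $r$, unless another dependence is indicated. The notation $a\asymp b$ means $ca\le b\le Ca$. Taylor's formula gives
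\begin{align}\label{quasi}
\begin{gathered}
d(z,w)\asymp d(w,z),\qquad d(z,w)\le C\,(d(z,y)+d(y,w)),\\
|\delta(z)-\delta(w)|\le C\,d(z,w).
\end{gathered}
\end{align}
It also shows that $d$ changes by bounded factors under holomorphic changes of coordinates that are smooth up to the boundary. In particular $d(gz,gw)\asymp d(z,w)$. A \emph{tent} is a set
\begin{align*}
T(\zeta,t)=\{z\in D\colon d(z,\zeta)<t\},\qquad\zeta\in\partial D,\ t>0.
\end{align*}
Every $z\in D$ lies in a tent of size $C\delta(z)$, and large tents equal $D$.

A \emph{mirror} is an $(n-1)$-dimensional connected component $H$ of the fixed point set in $D$ of an element of $G$. Let $m_H$ be the order of the subgroup fixing $H$ pointwise. There are finitely many mirrors, as will be clear from Section \ref{sec:charts}. With $dz$ denoting Lebesgue measure, we define
\begin{align*}
\pi(z)&=\prod_H\dist(z,H)^{m_H-1},\qquad d\mu=\pi^2\,dz,\qquad h=\frac{|JF|}{\pi},\\
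V(z,t)&=t^{n+1}\prod_H\bigl(t+\dist(z,H)^2\bigr)^{m_H-1}.
\end{align*}
Then $\pi\circ g\asymp\pi$, $h\circ g\asymp h$, and
\begin{align}\label{Vprop}
\begin{gathered}
V(z,2t)\asymp V(z,t)\asymp V(gz,t),\\
V(z,t)\asymp V(w,t)\quad\text{if } d(z,w)\le Ct.
\end{gathered}
\end{align}

A function $f$ is \emph{skew} if $Jg\cdot(f\circ g)=f$ for all $g$ in the group. Consider a finite unitary group $\Gamma$. Let $\ell_H$ be linear forms of norm one defining its reflecting hyperplanes, and put $J_\Gamma=\prod_H\ell_H^{m_H-1}$. Expanding in powers of $\ell_H$ shows that every skew holomorphic function is divisible by $J_\Gamma$. We also use two classical facts, see \cite{LT,Pr}.
\begin{itemize}
\item[(R1)] If $\Gamma$ is generated by reflections, its invariant polynomials are generated by $n$ homogeneous polynomials. They define a proper map $\theta\colon\C^n\to\C^n$ whose fibres are the orbits, and $J\theta$ is a nonzero constant times $J_\Gamma$. In particular $J_\Gamma$ is skew.
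\item[(R2)] If $\C^n/\Gamma$ is nonsingular at the origin, then $\Gamma$ is generated by reflections.
\end{itemize}

\subsection{The Bergman kernel as an alternating sum}

Let $K$ and $P_D$ be the Bergman kernel and projection of $D$, and let $K_\Omega$ and $P_\Omega$ be those of $\Omega$. The map $f\mapsto|G|^{-1/2}JF\cdot(f\circ F)$ is an isometry of $L^2(\Omega)$ onto the skew functions of $L^2(D)$. It intertwines $P_\Omega$ and $P_D$, and this gives Bell's formula \cite{Bell}:
\begin{align}\label{alt}
JF(z)\,K_\Omega(Fz,Fw)\,\overline{JF(w)}=L(z,w):=\sum_{g\in G}Jg(z)\,K(gz,w).
\end{align}
The kernel $L$ is Hermitian, positive semidefinite and skew in $z$.

The following description of $K$ is due to Kerzman \cite{K}, Fefferman \cite{F}, and Boutet de Monvel and Sj\"ostrand \cite{BS}. The kernel is smooth on $\overline D\times\overline D$ away from the boundary diagonal. Near the boundary diagonal,
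\begin{align}\label{Feff}
K=a\,\psi^{-n-1}+b\log\psi .
\end{align}
Here $a,b,\psi$ are smooth up to the boundary, $a(\zeta,\zeta)\ne0$ for $\zeta\in\partial D$, $\Re\psi\ge0$ and $|\psi|\asymp\rho$. The Taylor series of $\psi$ at $(z,z)$ is obtained from that of $-r$ at $z$ by polarization.

\subsection{Main results of the paper}

\begin{theorem}\label{main kernel}
For all $z,w\in D$,
\begin{align}\label{upper}
|L(z,w)|\le C\,\frac{\pi(z)\,\pi(w)}{V(z,\rho_G(z,w))}.
\end{align}
For $z$ in a neighbourhood of $\partial D$,
\begin{align}\label{diag}
L(z,z)\asymp\frac{\pi(z)^2}{V(z,\delta(z))}.
\end{align}
\end{theorem}

Let $1<p<\infty$ and $p'=p/(p-1)$. A \emph{weight} on $\Omega$ is a function $\nu>0$ such that $\nu$ and $\nu^{1-p'}$ are locally integrable. We say that $P_\Omega$ is bounded on $L^p(\Omega,\nu)$ if the norm inequality holds on $L^2(\Omega)\cap L^p(\Omega,\nu)$.

\begin{theorem}\label{main weights}
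Let $\nu$ be a weight on $\Omega$ and put $\omega=(\nu\circ F)\,h^{2-p}$. The following are equivalent.
\begin{itemize}
\item[(i)] $P_\Omega$ is bounded on $L^p(\Omega,\nu)$.
\item[(ii)] The operator with kernel $|K_\Omega|$ is bounded on $L^p(\Omega,\nu)$.
\item[(iii)] With the supremum taken over all tents,
\begin{align*}
\sup_T\Bigl(\frac1{\mu(T)}\int_T\omega\,d\mu\Bigr)^{1/p}\Bigl(\frac1{\mu(T)}\int_T\omega^{1-p'}\,d\mu\Bigr)^{1/p'}<\infty .
\end{align*}
\end{itemize}
\end{theorem}

For $\nu=1$ the two functions averaged in (iii) are $h^{2-p}$ and $h^{2-p'}$. Thus the range of $p$ depends only on what remains of the Jacobian after its zeros along the mirrors are removed.

\begin{theorem}\label{main all p}
Let $G$ be any finite unitary reflection group on $\C^n$, with map of basic invariants $\theta$. Let $D$ be a $G$-invariant, smoothly bounded, strongly pseudoconvex domain. Then the Bergman projection of $\theta(D)$ is bounded on $L^p(\theta(D))$ for all $1<p<\infty$ and is of weak type $(1,1)$.
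\end{theorem}

\section{Analysis with mirrors}\label{sec:mirrors}

\subsection{Linearizing charts}\label{sec:charts}

Write $z=(z',z_n)$ and $e_n=(0,\dots,0,1)$.

\begin{lemma}\label{chart}
Let $\zeta_0\in\overline D$ have stabilizer $G_0$. There are coordinates centred at $\zeta_0$, holomorphic in $D$ and smooth up to $\partial D$, in which $G_0$ acts by unitary maps. If $\zeta_0\in\partial D$, we may also assume that $G_0$ fixes $e_n$ and that
\begin{align*}
r(z)=-2\Re z_n+(\text{a positive definite Hermitian form})+O(|z|^3).
\end{align*}
\end{lemma}

\begin{proof}
Cartan's map $z\mapsto|G_0|^{-1}\sum_{g\in G_0}dg(\zeta_0)^{-1}(gz-\zeta_0)$ has differential $I$ at $\zeta_0$ and conjugates each $g\in G_0$ to $dg(\zeta_0)$. The resulting linear group is unitary for a suitable scalar product.

Let $\zeta_0\in\partial D$. The linear form $\partial r(0)$ is invariant. After scaling the scalar product, we may take orthonormal coordinates with $z_n=-\partial r(0)z$. Then $G_0$ fixes $e_n$, and $r=-2\Re(z_n-p_0(z))+(\text{Levi form})+O(|z|^3)$, where $p_0$ is an invariant holomorphic quadratic polynomial. Replacing $z_n$ by $z_n-p_0(z)$ does not change the action of $G_0$ and gives the claim.
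\end{proof}

We restrict each chart to a small ball $U$ centred at $0$. We require that the images of $\overline U\cap\overline D$ under $G\setminus G_0$ do not meet $\overline U$. For an interior chart we require $\overline U\subset D$. For a boundary chart we require that $D\cap U$ be convex and that $|r_n+1|\le1/4$ on $U$.

The mirrors meeting $U$ are then given by the reflecting hyperplanes of $G_0$. The projection of $z\in D\cap U$ on such a hyperplane is an average of points of its orbit, so it lies in $D\cap U$. Hence, after shrinking $U$,
\begin{align}\label{piJ}
\dist(z,H)\asymp|\ell_H(z)|,\qquad\pi\asymp|J_{G_0}|\qquad\text{on }D\cap U,
\end{align}
and the other mirrors stay at a positive distance from $U$. We fix finitely many charts such that the balls $\frac12U$ cover $\overline D$.

When working in charts we multiply $K$ and $L$ by the Jacobians of the coordinate changes, which are smooth and have no zeros. Then $Jg=\det g$ for $g\in G_0$, and \eqref{Feff} keeps its form.

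\begin{lemma}\label{stab}
The stabilizer of every point of $\overline D$ acts in a chart as a group generated by reflections. On compact subsets of $D$, the function $h$ is bounded above and below.
\end{lemma}

\begin{proof}
The map $F$ induces a holomorphic bijection of the normal space $D/G$ onto $\Omega$, which is therefore biholomorphic. By (R2), stabilizers of interior points are generated by reflections. A boundary point $\xi$ has the same stabilizer as the interior point $\xi+se_n$, for small $s>0$.

Near an interior point, $F$ is the map $\theta$ of the stabilizer followed by a local biholomorphism. The second claim follows from (R1) and \eqref{piJ}.
\end{proof}

\subsection{Rescalings and tents}

Let $z\in\overline D\cap\frac34U$ and $0<t\le t_1$, where $t_1$ is a small constant. In a boundary chart, let $\tilde u$ be the unique vector with first $n-1$ coordinates $u'$ such that $\partial r(z)\tilde u=0$. The \emph{rescaling} $A=A_{z,t}$ is the affine map
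\begin{align*}
Au=z+\sqrt t\,\tilde u+t\,u_ne_n .
\end{align*}
In an interior chart we put $Au=z+\sqrt t\,u$. In both cases the set $Q=\{|u|<1\colon Au\in D\}$ is convex, and
\begin{align}\label{ellA}
\ell_H(Au)=\ell_H(z)+\sqrt t\,\ell_H(u).
\end{align}
In a boundary chart we have, for $u\in Q$, $y\in D$ and $0<\varepsilon\le1$,
\begin{align}\label{box}
d(Au,z)\le Ct,\qquad d(y,z)\le\varepsilon t\ \Longrightarrow\ |A^{-1}y|\le C\sqrt\varepsilon .
\end{align}

\begin{lemma}\label{ball}
There is a constant $\kappa>0$ such that $Q$ contains a ball $B_0=B(q,2\kappa)$ on which $\delta(Au)\ge ct$, and $\ell_H(q)=0$ for all mirrors of the chart. For every ball $B\subset Q$ of radius $\eta$,
\begin{align}\label{volball}
c_\eta\,V(z,t)\le\mu(AB)\le\mu(AQ)\le C\,V(z,t).
\end{align}
\end{lemma}

\begin{proof}
In an interior chart take $q=0$. In a boundary chart,
\begin{align*}
r(Au)\le t\,\bigl(-2\Re u_n+\tfrac12|u_n|+C|u|^2\bigr).
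\end{align*}
Take $q=8\kappa e_n$ with $\kappa$ small. The right side is then at most $-6\kappa t$ on $B_0$.

The map $A$ multiplies volumes by a factor comparable with $t^{n+1}$ in a boundary chart. On polynomials of bounded degree, the $L^2$ norm over $B$ is equivalent to the norm of the coefficients, and the norm of a product is comparable with the product of the norms. So \eqref{volball} follows from \eqref{piJ} and \eqref{ellA}. In interior charts we assert and use \eqref{volball} only for $t\asymp1$, where the same argument applies.
\end{proof}

By \eqref{box} and \eqref{volball}, for bounded $t$ and a small constant $c_1$,
\begin{align}\label{voltent}
\mu(T(\zeta,t))\asymp\mu\bigl(T(\zeta,t)\cap\{\delta>c_1t\}\bigr)\asymp V(\zeta,t).
\end{align}

\subsection{Division by linear forms}

The next lemma plays the role of the iterated mean value theorem in \cite{GLS}. For holomorphic $f$, let $\|f\|_j$ be the supremum of the moduli of its complex derivatives of order at most $j$.

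\begin{lemma}\label{division}
Let $X\subset B(0,2)\subset\C^k$ be open and convex, and suppose $B(x_*,2\kappa)\subset X$. Let $\ell_1,\dots,\ell_N$ be complex affine functions, not necessarily distinct, with linear parts of norm one and $|\ell_i(x_*)|\le\kappa$. If $f/(\ell_1\cdots\ell_N)$ is holomorphic on $X$, then
\begin{align*}
\|f/(\ell_1\cdots\ell_N)\|_j\le C(k,\kappa,N,j)\,\|f\|_{j+N}.
\end{align*}
\end{lemma}

\begin{proof}
By induction it suffices to treat one factor $\ell$. Let $x\in X$ with $\ell(x)\ne0$. Choose $y\in B(x_*,2\kappa)$ with $\ell(y)=-\frac\kappa2\,\ell(x)/|\ell(x)|$. The segment $[x,y]$ contains a point $x_0$ with $\ell(x_0)=0$, and $|x-x_0|\le8|\ell(x)|/\kappa$.

Write $f=P+R$, where $P$ is the Taylor polynomial of degree $j$ at $x_0$. Each homogeneous term of the Taylor series at $x_0$ is divisible by $\ell$. So $P/\ell$ is a polynomial with coefficients $O(\|f\|_j)$. For $|\alpha|\le j$, Taylor's formula gives
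\begin{align*}
|\partial^\alpha R(x)|\le C\,\|f\|_{j+1}\,|\ell(x)|^{j+1-|\alpha|}.
\end{align*}
By the Leibniz rule, $|\partial^\beta(R/\ell)(x)|\le C\|f\|_{j+1}|\ell(x)|^{j-|\beta|}\le C\|f\|_{j+1}$ for $|\beta|\le j$. The points with $\ell(x)=0$ follow by continuity.
\end{proof}

\section{Upper estimates of the kernel}\label{sec:upper}

We first record the usual derivative estimates of $K$ in the form we need.

\begin{lemma}\label{deriv}
Let $A$ and $A'$ be rescalings of the same size $t$, in any two charts, with domains $Q$ and $Q'$. Let $g\in G$ and $(u,v)\in Q\times Q'$. Suppose that $\varrho:=\rho(gAu,A'v)\ge c_0t$. Then the derivatives of order at most $k$ of
\begin{align*}
Jg(Au)\,K(gAu,A'v)
\end{align*}
with respect to $(u,\bar v)$ are bounded at this point by $C_{k,c_0}\,\varrho^{-n-1}$.
\end{lemma}

\begin{proof}
Away from the boundary diagonal $K$ is smooth. We may therefore assume that both charts are boundary charts and that \eqref{Feff} applies.

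Let $\alpha(u)$ and $\beta(v)$ be the points $gAu$ and $A'v$ in the original coordinates. The derivatives of order $j\ge1$ of the holomorphic maps $\alpha$ and $\beta$ are $O(t^{j/2})$. The first derivatives of $r\circ\alpha=r\circ A$ and of $r\circ\beta$ are $O(t)$, by the choice of $\tilde u$. Moreover,
\begin{align*}
\partial_x\psi(x,y)=-\partial r(x)+O(|x-y|),\qquad\bar\partial_y\psi(x,y)=-\bar\partial r(y)+O(|x-y|).
\end{align*}
Hence the first derivatives of $\psi(\alpha(u),\beta(v))$ in $(u,\bar v)$ are $O(t+\sqrt{t\varrho})$, and the higher ones are $O(t)$. All of them are $O(\varrho)$. Since $|\psi|\asymp\varrho$, the lemma follows by differentiating \eqref{Feff}.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Place each of $z$ and $w$ in one of the balls $\frac12U$. Let $t=c\,\rho_G(z,w)$ with $c$ small, and let $A=A_{z,t}$ and $A'=A_{w,t}$. We claim that $\rho(gAu,A'v)\ge t$ on $Q\times Q'$ for every $g$. For two boundary charts, \eqref{quasi} and \eqref{box} give
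\begin{align*}
\rho_G(z,w)\le C\rho(gAu,A'v)+Ct,
\end{align*}
which proves the claim. If one chart is interior, then $\rho(gAu,A'v)$ is bounded below and the claim is clear.

By Lemma \ref{deriv}, the function $f(u,v)=L(Au,A'v)$, which is holomorphic in $(u,\bar v)$, satisfies $\|f\|_k\le C_k\,t^{-n-1}$.

Call a mirror of the chart of $z$ \emph{close} to $z$ if $|\ell_H(z)|\le\kappa\sqrt t$, and similarly for $w$. Since $L$ is skew and Hermitian, $f$ is divisible by
\begin{align*}
\prod_{H\text{ close to }z}\Bigl(\frac{\ell_H(Au)}{\sqrt t}\Bigr)^{m_H-1}\prod_{H\text{ close to }w}\Bigl(\frac{\overline{\ell_H(A'v)}}{\sqrt t}\Bigr)^{m_H-1}.
\end{align*}
By \eqref{ellA} and Lemma \ref{ball}, these factors satisfy the hypotheses of Lemma \ref{division} in the variables $(u,\bar v)$. Evaluating the quotient at $(0,0)$, we get
\begin{align*}
|L(z,w)|&\le\frac{C}{t^{n+1}}\prod_H\min\Bigl(1,\frac{|\ell_H(z)|}{\sqrt t}\Bigr)^{m_H-1}\prod_H\min\Bigl(1,\frac{|\ell_H(w)|}{\sqrt t}\Bigr)^{m_H-1}\\
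&\asymp\frac{\pi(z)\,\pi(w)}{\sqrt{V(z,t)\,V(w,t)}},
\end{align*}
where each product runs over the mirrors of the corresponding chart. Finally, $V(w,t)\asymp V(z,t)\asymp V(z,\rho_G(z,w))$ by \eqref{Vprop}.
\end{proof}

\section{Lower estimates of the kernel}\label{sec:lower}

\subsection{Structure of the proof}

The diagonal estimate \eqref{diag} and the necessity part of Theorem \ref{main weights} both follow from the next statement.

\begin{proposition}\label{lower}
There is $t_0>0$ with the following property. For each tent $T=T(\zeta,t)$ with $t\le t_0$ there is a set $B\subset T(\zeta,Ct)$ such that $\delta\asymp t$ on $B$ and $\mu(B)\asymp\mu(T)$. There are also measurable functions $\chi_1$ on $T$ and $\chi_2$ on $B$, of modulus one, such that
\begin{align}\label{lowerineq}
\Re\bigl(\chi_1(z)\,L(z,w)\,\chi_2(w)\bigr)\ge c\,\frac{\pi(z)\,\pi(w)}{\mu(T)},\qquad z\in T,\ w\in B.
\end{align}
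\end{proposition}

We work in a boundary chart with $\zeta\in\frac12U$, and we compute $d$ in this chart. We first enlarge the scale until a subgroup $G'$ separates from the rest of $G$. Then we split \eqref{alt} into the sum over $G'$ and a remainder, and we divide each part by the product of the roots of $G'$.

\subsection{Choice of the subgroup}

The following is a version of the subregion lemma of \cite{GLS}.

\begin{lemma}\label{gap}
Let $0<\varepsilon<1$, and let $t$ be small in terms of $\varepsilon$. There are $\xi\in\partial D$ and $s\in[t,C_\varepsilon t]$ such that, with $G'\subset G_0$ the stabilizer of $\xi$,
\begin{align*}
d(z,\xi)\le\varepsilon s\quad(z\in T),\qquad|g\xi-\xi|^2\ge s/\varepsilon\quad(g\in G_0\setminus G').
\end{align*}
\end{lemma}

\begin{proof}
Start with $\xi=\zeta$ and $s=Ct/\varepsilon$, so that the first condition holds. Suppose that the second fails for some $g$. Let $G''$ be generated by $G'$ and $g$, and let $y\in\overline D$ be the average of the orbit $G''\xi$. Every element of $G''$ is a product of at most $|G|$ generators, so $|\xi-y|^2\le Cs/\varepsilon$.

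The form $\partial r(y)$ is $G''$-invariant, and $\xi-y$ has average zero. Hence $\partial r(y)(\xi-y)=0$, and $\delta(y)\le Cd(\xi,y)\le Cs/\varepsilon$. There is therefore a boundary point $\xi_1=y-\tau e_n$ with $0\le\tau\le Cs/\varepsilon$. It is fixed by $G''$, and $d(z,\xi_1)\le Cs/\varepsilon$ on $T$.

Replace $(\xi,s)$ by $(\xi_1,Cs/\varepsilon^2)$. The first condition still holds and the stabilizer is strictly larger. The process stops after at most $|G|$ steps. For small $t$, all the points constructed stay in $\frac34U$.
\end{proof}

Let $A=A_{\xi,s}$, with $Q$ and $B_0=B(q,2\kappa)$ as in Lemma \ref{ball}. The map $A$ commutes with $G'$. Let $J'=J_{G'}$ and $N=\deg J'$. On $Q\times B_0$ we write
\begin{align*}
s^{n+1}L(Au,Av)=f_1(u,v)+f_2(u,v),
\end{align*}
where $f_1$ contains the terms of \eqref{alt} with $g\in G'$. Both $f_1$ and $f_2$ are skew for $G'$ in $u$, and their conjugates are skew in $v$. So the functions
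\begin{align*}
k_i(u,v)=\frac{f_i(u,v)}{J'(u)\,\overline{J'(v)}},\qquad i=1,2,
\end{align*}
are holomorphic in $(u,\bar v)$. In the next two lemmas $\varepsilon$ is small and $t$ is small in terms of $\varepsilon$. The constants do not depend on $\varepsilon$.

\subsection{Estimates of the remainder and of the main term}

\begin{lemma}\label{remainder}
For every $j$ we have $\|k_1\|_j\le C_j$ and $\|k_2\|_j\le C_j\,\varepsilon^{n+1}$.
\end{lemma}

\begin{proof}
For every $g$ we have $\rho(gAu,Av)\ge\delta(Av)\ge cs$. For $g\in G_0\setminus G'$, Lemma \ref{gap} gives $|gAu-Av|\ge\sqrt{s/\varepsilon}-C\sqrt s$, so $\rho(gAu,Av)\ge cs/\varepsilon$. The last bound also holds for $g\notin G_0$, since then $\rho(gAu,Av)\ge c$. Lemma \ref{deriv} yields $\|f_1\|_k\le C_k$ and $\|f_2\|_k\le C_k\varepsilon^{n+1}$. Now apply Lemma \ref{division}.
\end{proof}

In particular, $k_1$ and $k_2$ extend smoothly to the closure of $Q\times B_0$, which contains $(0,q)$.

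\begin{lemma}\label{mainterm}
We have $|k_1(0,q)|\ge c$.
\end{lemma}

\begin{proof}
The linear factors of $J'$ vanish at $0$ and at $q$. Hence the Taylor polynomial of $f_1$ of degree $2N$ at $(0,q)$ is $k_1(0,q)J'(u)\overline{J'(v)}$. We compute it from \eqref{Feff}.

Let $\mathcal L(u',v')=\sum_{j,k}r_{j\bar k}(\xi)\,\tilde u_j\overline{\tilde v_k}$ and $p_\xi(u')=\frac12\sum_{j,k}r_{jk}(\xi)\,\tilde u_j\tilde u_k$. The Hermitian form $\mathcal L$ is $G'$-invariant and uniformly positive definite, and the polynomial $p_\xi$ is $G'$-invariant. Expanding $\psi$ at $(\xi,\xi)$ gives
\begin{align*}
s^{-1}\psi(Au,Av)&=\Lambda(u,v)-\mathcal L(u',v')+O(\sqrt s),\\
\Lambda(u,v)&=-r_n(\xi)u_n-p_\xi(u')-\overline{r_n(\xi)v_n}-\overline{p_\xi(v')}.
\end{align*}
The derivatives of the error are also $O(\sqrt s)$. Note that $\Lambda$ is $G'$-invariant in each variable separately, and that $|\Lambda(0,q)|=8\kappa|r_n(\xi)|\asymp1$. Therefore, up to $O(\sqrt s)$, the Taylor coefficients of $f_1$ at $(0,q)$ of order at most $2N$ are those of
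\begin{align}\label{series}
a(\xi,\xi)\sum_{j\ge0}\binom{n+j}{j}\Lambda(u,v)^{-n-1-j}\sum_{g\in G'}\det(g)\,\mathcal L(gu',v')^j .
\end{align}

The function $\mathcal L^j$ is the reproducing kernel of the homogeneous polynomials of degree $j$ in $u'$, for a $G'$-invariant Hilbert norm $\|\cdot\|_{\mathcal L,j}$. The inner sum in \eqref{series} is thus $|G'|$ times the reproducing kernel of the skew polynomials of degree $j$. By Lemma \ref{stab} and (R1), this space is zero for $j<N$ and is spanned by $J'$ for $j=N$. The terms with $j>N$ vanish to order greater than $2N$. We conclude that
\begin{align*}
k_1(0,q)=a(\xi,\xi)\binom{n+N}{N}\frac{|G'|}{\Lambda(0,q)^{n+1+N}\,\|J'\|_{\mathcal L,N}^2}+O(\sqrt s).
\end{align*}
There are finitely many possible $J'$, and $\mathcal L$ stays in a compact set of positive definite forms. So the modulus of the first term is bounded below.
\end{proof}

\subsection{Proof of Theorem \ref{main kernel}}

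\begin{proof}[Proof of Proposition \ref{lower}]
By Lemmas \ref{remainder} and \ref{mainterm}, there are $c,\eta>0$, independent of $\varepsilon$, and a number $\lambda$ of modulus one such that
\begin{align*}
\Re\bigl(\lambda\,(k_1+k_2)(u,v)\bigr)\ge c\qquad\text{for }u\in Q,\ |u|<\eta,\ |v-q|<\eta,
\end{align*}
provided $\varepsilon$ is small. We may assume $\eta\le2\kappa$. By \eqref{box} and Lemma \ref{gap}, $|A^{-1}z|<\eta$ on $T$ if $\varepsilon$ is small. We now fix $\varepsilon$ and then $t_0$, so that $s\asymp t$. Put $B=A(B(q,\eta))$. The properties required of $B$ follow from Lemma \ref{ball}, \eqref{box} and \eqref{voltent}.

Since $J'(Au)=s^{N/2}J'(u)$, we have
\begin{align*}
L(z,w)=s^{-n-1-N}J'(z)\,\overline{J'(w)}\,(k_1+k_2)(A^{-1}z,A^{-1}w).
\end{align*}
Let $H$ be a mirror of the chart that is not a mirror of $G'$. Lemma \ref{gap}, applied to a reflection in $H$, gives $|\ell_H(\xi)|\ge\frac12\sqrt{s/\varepsilon}$. So $|\ell_H|\asymp|\ell_H(\xi)|$ on $AQ$, by \eqref{ellA}. It follows that on $T\times B$
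\begin{align*}
s^{-n-1-N}|J'(z)J'(w)|\asymp\frac{\pi(z)\,\pi(w)}{V(\xi,s)}\asymp\frac{\pi(z)\,\pi(w)}{\mu(T)}.
\end{align*}
We obtain \eqref{lowerineq} by absorbing into $\chi_1$ and $\chi_2$ the number $\lambda$, the phase of $J'$ and the phase of the Jacobian of the chart.
\end{proof}

\begin{proof}[Proof of \eqref{diag}]
We have $\rho_G(z,z)=2\delta(z)$, so the upper bound is a case of \eqref{upper}. For the lower bound, take a tent $T\ni z$ of size $C\delta(z)\le t_0$ and a point $w\in B$ with $\pi(w)\ne0$. By \eqref{upper}, $L(w,w)\le C\pi(w)^2/\mu(T)$. Since $L$ is positive semidefinite, \eqref{lowerineq} gives
\begin{align*}
L(z,z)\ge\frac{|L(z,w)|^2}{L(w,w)}\ge c\,\frac{\pi(z)^2}{\mu(T)}\asymp\frac{\pi(z)^2}{V(z,\delta(z))}.
\end{align*}
This completes the proof of Theorem \ref{main kernel}.
\end{proof}

\section{The Bergman projection}\label{sec:proj}

In this section the constants may also depend on $p$ and on the bound assumed in (i) or (iii). We put $\omega^*=\omega^{1-p'}$ and write $\omega(E)=\int_E\omega\,d\mu$. Note that $\omega\circ g\asymp\omega$. The change of variables formula gives
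\begin{align}\label{norms}
|G|\int_\Omega|f|^p\,\nu=\int_D\bigl(h\,|f\circ F|\bigr)^p\,\omega\,d\mu .
\end{align}

\subsection{Domination by averages over tents}

For $k\ge0$ choose a maximal subset of $\partial D$ that is $2^{-k}$-separated for $d$. Let $\mathcal T_k$ be the family of tents of size $C_12^{-k}$ centred at its points. We take $C_1$ so large that the tents of $\mathcal T_0$ equal $D$, and that any $z,w$ with $\rho(z,w)\le2^{-k}$ lie in a common tent of $\mathcal T_k$. Let $\mathcal T$ be the disjoint union of the $\mathcal T_k$.

By \eqref{voltent} and \eqref{Vprop}, $\mu$ is doubling on tents, and so each $\mathcal T_k$ has bounded overlap. For $T\in\mathcal T_k$ put $E_T=T\cap\{\delta>c2^{-k}\}$. For small $c$ we have $\mu(E_T)\asymp\mu(T)$. Since $\delta\asymp2^{-k}$ on $E_T$, the sets $E_T$, $T\in\mathcal T$, have bounded overlap. Define
\begin{align*}
\mathcal Su=\sum_{T\in\mathcal T}\langle u\rangle_T\,\one_T,\qquad\langle u\rangle_T=\frac1{\mu(T)}\int_Tu\,d\mu .
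\end{align*}
The kernel of $\mathcal S$ with respect to $\mu$ is at least $c/V(z,\rho(z,w))$. Hence \eqref{alt} and \eqref{upper} give, with $u=h\,|f\circ F|$,
\begin{align}\label{dom}
\begin{split}
h(z)\int_\Omega|K_\Omega(Fz,y)|\,|f(y)|\,dy&=\frac1{|G|}\int_D\frac{|L(z,w)|}{\pi(z)\pi(w)}\,u(w)\,d\mu(w)\\
&\le C\sum_{g\in G}\mathcal Su(gz).
\end{split}
\end{align}

The next lemma is a standard property of sparse operators, compare \cite{CMP,PR}. We give the proof because the measure $\mu$ is not the usual one.

\begin{lemma}\label{sparse}
If $\omega$ satisfies condition {\rm(iii)} of Theorem \ref{main weights}, then $\mathcal S$ is bounded on $L^p(\omega\,d\mu)$. Also, $\mathcal S$ is of weak type $(1,1)$ with respect to $\mu$.
\end{lemma}

\begin{proof}
Let $E$ be a subset of a tent $T$ with $\mu(E)\ge c\mu(T)$. By (iii) and H\"older's inequality,
\begin{align*}
\omega(T)^{1/p}\omega^*(T)^{1/p'}\le C\mu(E)\le C\,\omega(E)^{1/p}\omega^*(E)^{1/p'}.
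\end{align*}
Thus $\omega(T)\asymp\omega(E)$ and $\omega^*(T)\asymp\omega^*(E)$. In particular $\omega$ and $\omega^*$ are doubling on tents. Let $\langle\cdot\rangle^\omega_T$ denote averages for $\omega\,d\mu$, and let $M_\omega$ be the corresponding maximal operator over tents. By the Vitali covering lemma, $M_\omega$ is of weak type $(1,1)$ for $\omega\,d\mu$, hence bounded on $L^{p'}(\omega\,d\mu)$. Likewise $M_{\omega^*}$ is bounded on $L^p(\omega^*d\mu)$. For $u,v\ge0$,
\begin{align*}
\int\mathcal S(u\omega^*)\,v\omega\,d\mu&=\sum_T\langle u\rangle_T^{\omega^*}\langle v\rangle_T^\omega\,\frac{\omega^*(T)\,\omega(T)}{\mu(T)}\\
&\le C\sum_T\langle u\rangle_T^{\omega^*}\omega^*(E_T)^{1/p}\,\langle v\rangle_T^\omega\,\omega(E_T)^{1/p'}\\
&\le C\,\|M_{\omega^*}u\|_{L^p(\omega^*d\mu)}\,\|M_\omega v\|_{L^{p'}(\omega\,d\mu)}.
\end{align*}
Since $\|u\omega^*\|_{L^p(\omega\,d\mu)}=\|u\|_{L^p(\omega^*d\mu)}$, the first claim follows by duality.

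For the second, let $M$ be the maximal operator for $\mu$, and let $u\ge0$ and $\lambda>0$. The set $\{Mu>\lambda\}$ has measure at most $C\|u\|_1/\lambda$. Outside it, $\mathcal Su$ equals $R=\sum_{\langle u\rangle_T\le\lambda}\langle u\rangle_T\one_T$. Using the sets $E_T$ we get $\int Rv\,d\mu\le C\int\min(Mu,\lambda)\,Mv\,d\mu$ for $v\ge0$. Therefore
\begin{align*}
\|R\|_2^2\le C\,\|\min(Mu,\lambda)\|_2^2\le C\lambda\,\|u\|_1,
\end{align*}
and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main weights}}

The implication (iii)$\Rightarrow$(ii) follows from \eqref{norms}, \eqref{dom} and Lemma \ref{sparse}. The implication (ii)$\Rightarrow$(i) is trivial.

Assume (i). For $u\in L^2(\mu)$ put
\begin{align*}
\mathcal Pu(z)=\int_D\frac{L(z,w)}{\pi(z)\,\pi(w)}\,u(w)\,d\mu(w).
\end{align*}
The function $\phi=\sum_gJg\cdot(\pi u)\circ g$ is skew, so $\phi=JF\cdot(f\circ F)$ for some $f\in L^2(\Omega)$. Moreover $\pi\,\mathcal Pu=P_D\phi=JF\cdot(P_\Omega f)\circ F$. By (i) and \eqref{norms},
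\begin{align}\label{Pbound}
\|\mathcal Pu\|_{L^p(\omega\,d\mu)}\le C\,\|\phi/\pi\|_{L^p(\omega\,d\mu)}\le C\,\|u\|_{L^p(\omega\,d\mu)}.
\end{align}

Let $T$, $B$, $\chi_1$ and $\chi_2$ be as in Proposition \ref{lower}. Put $\omega^*_k=\min(\omega^*,k)$ and $u=\chi_2\,\omega^*_k\,\one_B$. Then $\int|u|^p\omega\,d\mu\le\omega_k^*(B)$, and $|\mathcal Pu|\ge c\,\omega_k^*(B)/\mu(T)$ almost everywhere on $T$. We apply \eqref{Pbound} and let $k\to\infty$. Since $L$ is Hermitian, we can also exchange the roles of $T$ and $B$. This gives
\begin{align*}
\omega(T)\,\omega^*(B)^{p-1}\le C\mu(T)^p,\qquad\omega(B)\,\omega^*(T)^{p-1}\le C\mu(T)^p.
\end{align*}
By H\"older's inequality, $\omega(B)\,\omega^*(B)^{p-1}\ge\mu(B)^p\ge c\mu(T)^p$. Multiplying the two estimates above, we conclude that
\begin{align*}
\omega(T)\,\omega^*(T)^{p-1}\le C\mu(T)^p
\end{align*}
for all tents of size at most $t_0$.

Finitely many such tents cover $D$ outside a compact set. On compact sets, $\omega$ and $\omega^*$ are $\mu$-integrable, by Lemma \ref{stab} and the definition of a weight. So $\omega(D)$ and $\omega^*(D)$ are finite. Tents of size greater than $t_0$ have $\mu(T)\ge c$, so (iii) holds for them as well. \qed

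\section{Applications to unitary reflection groups}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{main all p}]
By (R1), $\theta\colon D\to\theta(D)$ is a normal covering and $J\theta$ is a constant multiple of $J_G$. Near a point $\zeta_0\in\overline D$, the factors of $J_G$ that vanish at $\zeta_0$ are those of $J_{G_0}$, and the others are bounded below. Thus $h\asymp1$ on $D$, by \eqref{piJ}. Condition (iii) of Theorem \ref{main weights} therefore holds for $\nu=1$ and every $p$.

Since $h\asymp1$, the measure $\mu$ is comparable with the pullback of Lebesgue measure on $\theta(D)$. The weak type estimate follows from \eqref{dom} and Lemma \ref{sparse}.
\end{proof}

For the unit ball $\BB$, Theorem \ref{main kernel} takes the form stated in the introduction.

\begin{corollary}
Let $G$ be a finite unitary reflection group, let $\mathcal R$ be its set of reflections, and let $\Omega=\theta(\BB)$. Let $z,w\in\BB$ satisfy $|1-\langle z,w\rangle|\le|1-\langle gz,w\rangle|$ for all $g\in G$. Then
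\begin{align*}
|K_\Omega(\theta z,\theta w)|\le\frac{C}{|1-\langle z,w\rangle|^{n+1}\prod_{\sigma\in\mathcal R}|1-\langle\sigma z,w\rangle|}.
\end{align*}
For $z=w$ the two sides are comparable.
\end{corollary}

\begin{proof}
Take $r=|z|^2-1$. Then $\rho(z,w)\asymp|1-\langle z,w\rangle|$. If $\sigma$ is a reflection in $H$, then $d(\sigma z,z)\asymp|\ell_H(z)|^2$. By \eqref{quasi} and the hypothesis on $z$ and $w$,
\begin{align*}
|1-\langle\sigma z,w\rangle|\asymp|1-\langle z,w\rangle|+|\ell_H(z)|^2 .
\end{align*}
Each mirror $H$ carries $m_H-1$ reflections, so the denominator in the statement is comparable with $V(z,\rho_G(z,w))$. Since $h\asymp1$, the upper bound follows from \eqref{alt} and \eqref{upper}, first off the mirrors and then by continuity. The lower bound for $z=w$ follows from \eqref{diag} near the sphere. On compact subsets it holds because $K_\Omega$ is positive and continuous on the diagonal.
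\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} E. Bedford and S. Bell, \emph{Boundary behavior of proper holomorphic correspondences}, Math. Ann. 272 (1985).

\bibitem{Be} D. B\'ekoll\'e, \emph{In\'egalit\'es \`a poids pour le projecteur de Bergman dans la boule unit\'e de $\C^n$}, Studia Math. 71 (1982).

\bibitem{BeBo} D. B\'ekoll\'e and A. Bonami, \emph{In\'egalit\'es \`a poids pour le noyau de Bergman}, C. R. Acad. Sci. Paris 286 (1978).

\bibitem{Bell} S. Bell, \emph{The Bergman kernel function and proper holomorphic mappings}, Trans. Amer. Math. Soc. 270 (1982).

\bibitem{BCEM} C. Bender, D. Chakrabarti, L. Edholm and M. Mainkar, \emph{$L^p$-regularity of the Bergman projection on quotient domains}, Canad. J. Math. 74 (2022).

\bibitem{BS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque 34--35 (1976).

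\bibitem{CKY} L. Chen, S. G. Krantz and Y. Yuan, \emph{$L^p$ regularity of the Bergman projection on domains covered by the polydisc}, J. Funct. Anal. 279 (2020).

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. 229 (2012).

\bibitem{DM} G. M. Dall'Ara and A. Monguzzi, \emph{Nonabelian ramified coverings and $L^p$-boundedness of Bergman projections in $\C^2$}, J. Geom. Anal. 33 (2023).

\bibitem{F} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. 26 (1974).

\bibitem{GLS} P. Graczyk, T. Luks and P. Sawyer, \emph{Potential kernels for radial Dunkl Laplacians}, arXiv preprint, October 2019.

\bibitem{HWW} Z. Huo, N. A. Wagner and B. D. Wick, \emph{Bekoll\'e--Bonami estimates on some pseudoconvex domains}, Bull. Sci. Math. 170 (2021).

\bibitem{HW} Z. Huo and B. D. Wick, \emph{$L^p$ regularity of the Bergman projection on the symmetrized polydisc}, arXiv preprint, 2023.

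\bibitem{K} N. Kerzman, \emph{The Bergman kernel function. Differentiability at the boundary}, Math. Ann. 195 (1972).

\bibitem{LS} L. Lanzani and E. M. Stein, \emph{Szeg\H{o} and Bergman projections on non-smooth planar domains}, J. Geom. Anal. 14 (2004).

\bibitem{LT} G. I. Lehrer and D. E. Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press, 2009.

\bibitem{LZ} X. Li and Y. Zhang, \emph{Rootwise estimates for Weyl alternants}, arXiv:2609.32214.

\bibitem{PS} D. H. Phong and E. M. Stein, \emph{Estimates for the Bergman and Szeg\H{o} projections on strongly pseudo-convex domains}, Duke Math. J. 44 (1977).

\bibitem{PR} S. Pott and M. C. Reguera, \emph{Sharp B\'ekoll\'e estimates for the Bergman projection}, J. Funct. Anal. 265 (2013).

\bibitem{Pr} D. Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. 34 (1967).

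\bibitem{R} W. Rudin, \emph{Proper holomorphic maps and finite reflection groups}, Indiana Univ. Math. J. 31 (1982).

\end{thebibliography}

\end{document}
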